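\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rk}{\mathbb{R}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scriptG}{\mathcal{G}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title{A short proof of compactness for a restricted X-ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Biswas: the mixed norm inequalities for the X-ray transform with directions on the moment curve have extremizers, and their normalized extremizing sequences are precompact modulo symmetry. The only result about the operator that we quote is its boundedness. The main step is a count of random chains of chords in a set.
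\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Biswas}, Biswas showed that symmetry is the only obstruction to compactness of extremizing sequences for the X-ray transform restricted to the moment curve. The proof carries Christ's Lorentz space method~\cite{Christ_extremal} over to mixed norms, and it is long. In this article we prove the full theorem by an elementary argument, which is the same in every dimension and for every exponent.

Fix $d \geq 3$, and put $\gamma_0(t) := (t, \ldots, t^{d-1})$ and $\Gamma(t) := (1, \gamma_0(t)) \in \Rd$. The operator in question integrates a function on $\Rd$ over the lines parallel to some $\Gamma(t)$:
$$
Xf(t,y) := \int_\R f(s, y + s\gamma_0(t))\,ds, \quad (t,y) \in \R \times \Rk.
$$
Its mapping properties are given by the following theorem of Dendrinos and Stovall. Here the $L^q_tL^r_y$ norm of $g$ is the $L^q(\R)$ norm of $t \mapsto \|g(t,\cdot)\|_{L^r(\Rk)}$.

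\begin{theorem}[\cite{DS}]\label{T:bound}
For $0 \leq \theta < 1$, let
\begin{equation}\label{E:exponents}
\Big(\frac1{p_\theta}, \frac1{q_\theta}, \frac1{r_\theta}\Big) := (1-\theta)(1,0,1) + \theta\Big(\frac d{d+2}, \frac d{d+2}, \frac{d^2-d-2}{d^2+d-2}\Big).
\end{equation}
Then $A_\theta := \|X\|_{L^{p_\theta} \to L^{q_\theta}_tL^{r_\theta}_y}$ is finite.
\end{theorem}

An \emph{extremizer} is a nonzero function at which this operator norm is attained. A \emph{normalized extremizing sequence} is a sequence of unit vectors $f_n \in L^{p_\theta}$ with $\|Xf_n\|_{L^{q_\theta}_tL^{r_\theta}_y} \to A_\theta$. For $0 < \theta < 1$, the exponents $(p,q,r) = (p_\theta, q_\theta, r_\theta)$ are finite, and they and their conjugates satisfy
\begin{equation}\label{E:relations}
p' = \frac{dq}2, \qquad r' = \frac{(d-1)q}2, \qquad 1 < p < \min(q,r).
\end{equation}

We turn to the symmetries. For $\tau \in \R$ and $\beta > 0$, let $L_{\tau,\beta}$ be the matrix such that $L_{\tau,\beta}\Gamma(t) = \Gamma(\tau + \beta t)$ for all $t$. It is lower triangular, with diagonal $1, \beta, \ldots, \beta^{d-1}$. The maps
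$$
\phi(z) := \bar z + \alpha L_{\tau,\beta}\,z, \qquad \bar z = (\bar s, \bar x) \in \R \times \Rk, \quad \tau \in \R, \quad \alpha, \beta > 0,
$$
form a group $\scriptG$. They are compositions of the translations, scalings and glidings of~\cite{Biswas}. The Jacobian of $\phi$ is $J_\phi = (\alpha\beta^{(d-1)/2})^d$, and $\phi^*f := J_\phi^{1/p} f \circ \phi$ defines an isometry of $L^p$. Moreover,
$$
X\phi^*f(t,y) = J_\phi^{1/p}\alpha^{-1} Xf(\tau + \beta t, y'), \qtq{where} (0,y') = \phi(0,y) - \bar s\,\Gamma(\tau + \beta t).
$$
For fixed $t$, the map $y \mapsto y'$ is affine with Jacobian $J_\phi/\alpha$. So the operation applied to $Xf$ on the right multiplies $L^q_tL^r_y$ norms by $J_\phi^{1/p-1/r}\alpha^{-1/r'}\beta^{-1/q}$, which equals $1$ by~\eqref{E:relations}. Thus $\phi^*$ is a symmetry of $X$, and it preserves normalized extremizing sequences.

We prove the following.

\begin{theorem}\label{T:main}
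Let $d \geq 3$. For every $\theta \in [0,1)$, the operator $X : L^{p_\theta} \to L^{q_\theta}_tL^{r_\theta}_y$ has an extremizer. If $\theta \in (0,1)$ and $\{f_n\}$ is any normalized extremizing sequence, then there are $\phi_n \in \scriptG$ such that a subsequence of $\{\phi_n^*f_n\}$ converges in $L^{p_\theta}$ to an extremizer.
\end{theorem}

For nonnegative $f_n$ this is~\cite[Theorem 1.2]{Biswas}. We allow complex valued $f_n$, which costs only a few more lines.

\textbf{Earlier work on the problem:}
Mixed norm estimates for $X$ were obtained by Erdo\u{g}an~\cite{Erdogan} and by Christ and Erdo\u{g}an~\cite{CE}, and the endpoint estimate with $q = r$ by Laghi~\cite{Laghi}. Theorem~\ref{T:bound} is the model case of a result in~\cite{DS} for polynomial curves, and that paper also partially describes the quasiextremizers. Much of this work rests on Christ's method of refinements~\cite{Christ_1998}.

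For convolution with a measure on the paraboloid, Christ showed that quasiextremal sets have large intersection with certain model sets, called paraballs~\cite{Christ_quasi}, and he deduced that extremizers exist~\cite{Christ_extremal}. Biswas adapted this program to convolution along the moment curve~\cite{Biswas_model} and then to $X$ in~\cite{Biswas}. The latter is the closest work to ours, and it is the only earlier proof of the theorem that we know of.

\section{An overview of the argument}

In Section~\ref{S:main} we deduce Theorem~\ref{T:main} from two propositions. The first gives a nonzero weak limit modulo symmetry. The second says that $X$ is compact on families of functions with a common majorant. The deduction is a form of Lieb's method of the missing mass~\cite{Lieb}, and the exponent $\min(q,r)$ enters as in Frank and Sabin~\cite{FS}. Because $X$ is positive, we need neither the Brezis--Lieb lemma nor pointwise convergence of the sequence.

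Section~\ref{S:prelim} contains two calculus lemmas. In Section~\ref{S:sets} we use Theorem~\ref{T:bound} on either side of $\theta$ to pass from a function to one level set $E$, and to find a probability density $w$ such that many chords of $E$ in the direction $\Gamma(t)$ have length at least a constant times $w(t)^{(d-1)/2}$. The first step is modeled on Hedberg's pointwise argument~\cite{Hedberg}, and the second on the Paley--Zygmund inequality. The geometric problem that remains involves no exponents.

That problem is solved in Section~\ref{S:chains}, where we show that a paraball captures a fixed part of $E$. Statements of this type are due to Christ~\cite{Christ_quasi} and, for $X$, to Biswas~\cite[Section 7]{Biswas}. The idea of moving along successive lines and computing a Jacobian is also Christ's~\cite{Christ_1998}, and it was applied to $X$ in~\cite{CE, DS}. We make three changes to it.
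\begin{itemize}
\item We draw the directions independently from $w$ and measure each step on the scale of its own direction. So no common scale has to be found beforehand; the Jacobian produces one.
\item We count chains by Jensen's inequality instead of refining sets. This is the easy, positive semidefinite case of the Blakley--Roy inequality~\cite{BR}. Related counts appear in~\cite{KT, Gressman}.
\item We take $d-1$ steps and vary only one direction at a time. The resulting map is injective away from the zeros of its Jacobian, and the parity of $d$ plays no role.
\end{itemize}
Sections~\ref{S:nonvanishing} and~\ref{S:compact} finish the proofs of the two propositions. The second is a Plancherel computation of the kind used for velocity averages~\cite{GLPS}.

Theorem~\ref{T:bound}, without which there is no extremal problem, is the only result on $X$ that we quote. The proof in~\cite{Biswas} uses it too. That proof needs in addition several lemmas from inside~\cite{DS}, Lorentz space bounds, a frequency localization, a mock-distance between paraballs and the smoothing theorem of~\cite{CNSW}, and it treats $q < r$, $q = r$ and $q > r$ separately. None of this is used here.

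\subsection{Notation}
Unless stated otherwise, $\theta \in (0,1)$ is fixed, and we drop it from $p_\theta, q_\theta, r_\theta, A_\theta$. We write
$$
\|g\|_\theta := \|g\|_{L^{q_\theta}_tL^{r_\theta}_y}, \qquad m := \min(q,r), \qquad N := d-1, \qquad Q := [-1,1]^d.
$$
The symbols $p_\pm, q_\pm, r_\pm, A_\pm$ refer to $\theta_\pm := \theta \pm \frac12\min(\theta, 1-\theta)$. Positive constants $c, C$ depend only on $d$, $\theta$ and their subscripts, and may differ at each occurrence. All sets and functions are Borel.

We use two elementary facts about the mixed norm. First, for $g_j \geq 0$,
\begin{equation}\label{E:sup}
\big\|\sup_j g_j\big\|_\theta^m \leq \Big\|\sum_j g_j^m\Big\|_{L^{q/m}_tL^{r/m}_y} \leq \sum_j \|g_j\|_\theta^m
\end{equation}
by the triangle inequality. Second, dominated convergence holds: if $g_n \to 0$ in $L^1_{\rm loc}$ and $|g_n| \leq G$ with $\|G\|_\theta < \infty$, then $\|g_n\|_\theta \to 0$. Indeed, every subsequence has a further subsequence tending to $0$ almost everywhere, and to it we apply the usual theorem in $y$ and then in $t$.

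\section{Proof of Theorem~\ref{T:main} : From weak to norm convergence}\label{S:main}

The two propositions are as follows.

\begin{proposition}[Nonvanishing]\label{P:nonvanishing}
Let $\eps > 0$. If $f \geq 0$, $\|f\|_{L^p} = 1$ and $\|Xf\|_\theta \geq \eps$, then $\int_Q \phi^*f \geq c_\eps$ for some $\phi \in \scriptG$.
\end{proposition}

\begin{proposition}[Dominated compactness]\label{P:compact}
Suppose that $g_n \rightharpoonup g$ weakly in $L^p$ and that $|g_n| \leq F$ for a fixed $F \in L^p$. Then $\|Xg_n - Xg\|_\theta \to 0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For every $t$ we have $\|Xf(t,\cdot)\|_{L^1} \leq \|f\|_{L^1}$, with equality when $f \geq 0$. This settles $\theta = 0$. For $0 < \theta < 1$ it is enough to prove the second assertion.

Suppose first that $f_n \geq 0$. By Proposition~\ref{P:nonvanishing}, after applying symmetries and passing to a subsequence, we may assume that $f_n \rightharpoonup f$ in $L^p$, where $f \geq 0$ and $0 < \|f\|_{L^p} \leq 1$.

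For each positive integer $k$, a subsequence of $\{\min(f_n, k\chi_{kQ})\}_n$ converges weakly to some $h_k$, and $0 \leq h_k \leq f$. By Proposition~\ref{P:compact} we can choose $n_1 < n_2 < \cdots$ so that the functions
$$
a_k := \min(f_{n_k}, k\chi_{kQ})
$$
satisfy $\|Xa_k - Xh_k\|_\theta \leq 1/k$. Put $b_k := f_{n_k} - a_k \geq 0$. Since $0 \leq Xh_k \leq Xf$,
\begin{equation}\label{E:split}
\|Xf_{n_k}\|_\theta \leq \|Xf + Xb_k\|_\theta + 1/k.
\end{equation}

On $kQ$ we have $b_k \leq k^{1-p}f_{n_k}^p$, so $b_k \to 0$ in $L^1_{\rm loc}$. As $\|b_k\|_{L^p} \leq 1$, it follows that $b_k \rightharpoonup 0$ in $L^p$. This has two consequences. First, $a_k \rightharpoonup f$. Since $a_k^p + b_k^p \leq f_{n_k}^p$, weak lower semicontinuity of the norm gives
$$
\limsup_k \|b_k\|_{L^p}^p \leq 1 - \|f\|_{L^p}^p.
$$
Second, $Xb_k \to 0$ in $L^1_{\rm loc}$. Indeed, $Xb_k \geq 0$, and the integral of $Xb$ over a fixed compact set is a bounded linear functional of $b \in L^p$. By dominated convergence, $\|\min(Xf, Xb_k)\|_\theta \to 0$.

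Now insert $Xf + Xb_k = \max(Xf, Xb_k) + \min(Xf, Xb_k)$ in~\eqref{E:split} and apply~\eqref{E:sup} to the maximum. We get
$$
A^m \leq \|Xf\|_\theta^m + \limsup_k \|Xb_k\|_\theta^m \leq A^m\Big(\|f\|_{L^p}^m + \big(1 - \|f\|_{L^p}^p\big)^{m/p}\Big).
$$
Since $m > p$, this is false if $0 < \|f\|_{L^p} < 1$. Hence $\|f\|_{L^p} = 1$. In $L^p$ with $1 < p < \infty$, weak convergence together with convergence of the norms implies norm convergence~\cite[Theorem 2.11]{LL}. So $f_n \to f$ in $L^p$, and $f$ is an extremizer.

In the general case write $f_n = \omega_n|f_n|$ with $|\omega_n| = 1$. The sequence $\{|f_n|\}$ is also extremizing, so by the above we may assume that $|f_n| \to F$ in $L^p$. Then $g_n := \omega_nF$ satisfies $\|f_n - g_n\|_{L^p} \to 0$. Along a subsequence $g_n \rightharpoonup g$, and Proposition~\ref{P:compact} gives $\|Xg\|_\theta = A$. This forces $\|g\|_{L^p} = 1$, so $g_n$ and $f_n$ converge in norm to the extremizer $g$.
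\end{proof}

\section{Preliminaries}\label{S:prelim}

Let $w : \R \to [0,\infty)$ have integral $1$. We measure the separation of two directions by
$$
D(t,t') := |t - t'|\sqrt{w(t)w(t')}.
$$
Our first lemma says that, whatever $w$ is, two independent samples from it are rarely close in this sense.

\begin{lemma}\label{L:separation}
For every $\delta > 0$, we have $\iint_{\{D < \delta\}} w(t)w(t')\,dt\,dt' \leq 8\delta$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound the part where $0 < w(t') \leq w(t)$ by $4\delta$. On that part,
$$
w(t') \leq \min\Big(w(t), \frac{\delta^2}{w(t)|t - t'|^2}\Big),
$$
and the integral of the right side over $t' \in \R$ is $4\delta$.
\end{proof}

A \emph{chain} is a point $(z_0, t_1, u_1, \ldots, t_N, u_N) \in \Rd \times \R^{2N}$ such that $w_j := w(t_j) > 0$ for all $j$. Its vertices are $z_0$ and
$$
z_j := z_{j-1} + u_jw_j^{N/2}\,\Gamma(t_j), \quad 1 \leq j \leq N.
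$$
We write $D_{ij} := D(t_i,t_j)$ and, for $1 \leq k \leq N$,
$$
\Delta_k := |u_k|\prod_{i<j}D_{ij}\prod_{j \neq k}D_{jk}.
$$

\begin{lemma}\label{L:jacobian}
Fix $k$, the point $z_0$, and all $t_j$ with $j \neq k$. Then for every $S \subset \Rd$,
$$
\int \chi_S(z_N)\,\Delta_k\,w_k\,dt_k\,du_1 \cdots du_N \leq |S|.
$$
\end{lemma}

\begin{proof}
Consider the map of $\R \times \R^N = \Rd$ to itself given by
$$
\Phi(t_k, v) := z_0 + \sum_{j=1}^N v_j\Gamma(t_j).
$$
Differentiating Vandermonde's identity
$$
\det\big(\Gamma(t_1), \ldots, \Gamma(t_N), \Gamma(t)\big) = \prod_{i<j}(t_j - t_i)\prod_j(t - t_j)
$$
in $t$ at $t = t_k$, we find that
$$
|\det\Phi'| = |v_k|\prod_{i<j}|t_i - t_j|\prod_{j \neq k}|t_j - t_k|.
$$

The map $\Phi$ is injective on the open set where this is nonzero. Indeed, suppose that $\Phi(t_k,v) = \Phi(\tilde t_k, \tilde v)$ for two points of this set. If $\tilde t_k \neq t_k$, then the $d$ vectors $\Gamma(t_1), \ldots, \Gamma(t_N), \Gamma(\tilde t_k)$ are linearly independent. Comparing coefficients of $\Gamma(t_k)$ gives $v_k = 0$, which is excluded. So $\tilde t_k = t_k$, and then $\tilde v = v$ by linear independence again. Therefore
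$$
\int \chi_S(\Phi)\,|\det\Phi'|\,dt_k\,dv \leq |S|.
$$

For each $t_k$ with $w_k > 0$, substitute $v_j = w_j^{N/2}u_j$ for $1 \leq j \leq N$, so that $\Phi = z_N$. In the product $\Delta_kw_k$, the weight $w_k$ occurs to the power $N$, and every other $w_j$ to the power $N/2$. Hence $|\det\Phi'|\,dv = \Delta_kw_k\,du$, and the lemma follows.
\end{proof}

\section{Level sets and their chords}\label{S:sets}

We first replace a function by one of its level sets.

\begin{lemma}\label{L:level}
Let $f \geq 0$, $\|f\|_{L^p} = 1$ and $\|Xf\|_\theta \geq \eps > 0$. Then there are $\lambda > 0$ and $E \subset \Rd$ with $\lambda\chi_E \leq f$ and $\lambda\|X\chi_E\|_\theta \geq c_\eps$.
\end{lemma}

\begin{proof}
For $j \in \Z$, let $E_j := \{2^j \leq f < 2^{j+1}\}$ and $g_j := 2^jX\chi_{E_j}$. The reciprocals~\eqref{E:exponents} are affine in $\theta$, so $p/p_\pm = 1 \mp \sigma$ for some $\sigma \in (0,1)$. Put
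$$
H_\pm := X(f^{1 \mp \sigma}) \qtq{and} H := \sqrt{H_+H_-}.
$$
By Theorem~\ref{T:bound}, $\|H_\pm\|_{\theta_\pm} \leq A_\pm$. So $\|H\|_\theta \leq \sqrt{A_+A_-}$ by H\"older's inequality.

Since $2^j\chi_{E_j} \leq 2^{\pm j\sigma}f^{1 \mp \sigma}$, we have $g_j \leq \min(2^{j\sigma}H_+, 2^{-j\sigma}H_-)$. Consider a point where both $H_\pm$ are finite. If one of them vanishes, so do all $g_j$. Otherwise the minimum equals $2^{-\sigma|j - j_0|}H$, where $j_0 \in \R$ is defined at this point by $2^{2\sigma j_0} = H_-/H_+$. Hence for every positive integer $n$, almost everywhere,
$$
Xf \leq 2\sum_j g_j \leq 2(2n+1)\sup_j g_j + C2^{-\sigma n}H.
$$
Choose $n$, depending on $\eps$, so that the last term has norm at most $\eps/2$. Then by~\eqref{E:sup},
$$
c_\eps \leq \big\|\sup_j g_j\big\|_\theta^m \leq \sum_j\|g_j\|_\theta^m \leq \Big(\sup_j\|g_j\|_\theta\Big)^{m-p}A^p\sum_j 2^{jp}|E_j|.
$$
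The last sum is at most $1$, and $m > p$. So we may take $\lambda = 2^j$ and $E = E_j$ for a suitable $j$.
\end{proof}

Now let $|E| = 1$. The \emph{chord} of $E$ through $z = (s,x)$ in the direction $\Gamma(t)$ is the set $E \cap (z + \R\Gamma(t))$. We define its length to be
$$
\ell(z,t) := \int_\R \chi_E(z + v\Gamma(t))\,dv = X\chi_E(t, x - s\gamma_0(t)).
$$
For each $t$ we have $\|X\chi_E(t,\cdot)\|_{L^1} = 1$, so $\ell(z,t)$ is finite for almost every $z$. By Fubini's theorem,
\begin{equation}\label{E:moments}
\int_{\Rk} X\chi_E(t,y)^a\,dy = \int_E \ell(z,t)^{a-1}\,dz, \quad a > 1.
\end{equation}

\begin{lemma}\label{L:density}
For each $\eps > 0$ there is $\kappa \in (0,1)$ with the following property. If $|E| = 1$ and $\|X\chi_E\|_\theta \geq \eps$, then there is a probability density $w : \R \to [0,\infty)$ such that
\begin{equation}\label{E:long chords}
\big|\{z \in E : \ell(z,t) \geq \kappa\,w(t)^{N/2}\}\big| \geq \kappa \qtq{whenever} w(t) > 0.
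\end{equation}
\end{lemma}

\begin{proof}
Let $W(t) := \|X\chi_E(t,\cdot)\|_{L^{r_+}}^{q_+} > 0$. By Theorem~\ref{T:bound}, $\int W \leq C$. We discard the null set where $W$ is infinite and put $\rho(z,t) := \ell(z,t)/W(t)^{N/2}$. Since $r_+' = Nq_+/2$ and $r' = Nq/2$, identity~\eqref{E:moments} gives
$$
\int_E \rho(z,t)^{r_+-1}\,dz = 1 \qtq{and} \|X\chi_E\|_\theta^q = \int_\R\Big(\int_E \rho(z,t)^{r-1}\,dz\Big)^{q/r}W(t)\,dt.
$$
As $r < r_+$ and $|E| = 1$, the inner integral on the right is at most $1$.

For $\eta \in (0,1)$, let $T$ be the set of $t$ for which $|\{z \in E : \rho(z,t) \geq \eta\}| \geq \eta$. If $t \notin T$, we split $E$ according to whether $\rho < \eta$, and H\"older's inequality gives
$$
\int_E \rho(z,t)^{r-1}\,dz \leq \eta^{r-1} + \eta^{(r_+-r)/(r_+-1)}.
$$
Thus $\eps^q \leq \int_T W + C\eta^c$. Choose $\eta$, depending on $\eps$, so that $C\eta^c \leq \eps^q/2$. Then $\int_T W \geq \eps^q/2$, and~\eqref{E:long chords} holds with
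$$
w := \frac{W\chi_T}{\int_T W} \qtq{and} \kappa := \eta\min(1, \eps^q/2)^{N/2}.
$$
This proves the lemma.
\end{proof}

\section{Paraballs and random chains}\label{S:chains}

A \emph{paraball} is a set $\phi(Q)$ with $\phi \in \scriptG$. We now show that a set with many long chords has a large piece in a paraball of bounded volume.

\begin{theorem}\label{T:paraball}
Let $|E| = 1$, and suppose that~\eqref{E:long chords} holds for some $\kappa \in (0,1)$ and some probability density $w$. Then there is $\phi \in \scriptG$ with $J_\phi \leq C_\kappa$ and $|E \cap \phi(Q)| \geq c_\kappa$.
\end{theorem}

\begin{proof}
\emph{Step 1: There are many chains in $E$.} For $w(t) > 0$, let
$$
E_t := \{z \in E : \kappa\,w(t)^{N/2} \leq \ell(z,t) < \infty\}.
$$
This is a union of chords in the direction $\Gamma(t)$, and $|E_t| \geq \kappa$. Define
$$
K(z,t,u) := \frac{w(t)^{N/2}}{\ell(z,t)}\,\chi_E\big(z + u\,w(t)^{N/2}\Gamma(t)\big) \qtq{for} z \in E_t,
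$$
and $K(z,t,u) := 0$ for $z \notin E_t$. Then
\begin{equation}\label{E:kernel}
0 \leq K \leq 1/\kappa \qtq{and} \int_\R K(z,t,u)\,du \leq 1.
\end{equation}
On the set of chains we put the measure
$$
d\mu := \chi_E(z_0)\,dz_0\prod_{j=1}^N K(z_{j-1},t_j,u_j)\,w_j\,dt_j\,du_j.
$$
It describes a walk that starts at a uniformly chosen point of $E$. At each step the walk draws $t$ from $w$. It is killed if it lies outside $E_t$, and otherwise it moves to a uniformly chosen point of its chord.

To estimate the total mass $\|\mu\|$, consider the operator on $L^2(E)$ given by
$$
P_tg(z) := \int_\R K(z,t,u)\,g\big(z + u\,w(t)^{N/2}\Gamma(t)\big)\,du.
$$
It replaces $g$ by its mean on each of the chords that make up $E_t$, and by $0$ off $E_t$. So $P_t$ is an orthogonal projection, and $P := \int P_t\,w(t)\,dt$ is self-adjoint with spectrum in $[0,1]$. The spectral measure of $P$ at the unit vector $\chi_E$ is a probability measure on $[0,1]$. Jensen's inequality for this measure gives
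\begin{equation}\label{E:many}
\|\mu\| = \langle P^N\chi_E, \chi_E\rangle \geq \langle P\chi_E, \chi_E\rangle^N = \Big(\int |E_t|\,w(t)\,dt\Big)^N \geq \kappa^N.
\end{equation}

\emph{Step 2: For most chains, all $|u_j|$ and $D_{ij}$ are of moderate size.} Let $0 < \delta < 1$. Integrating in $u_N, \ldots, u_1$, in this order, and using~\eqref{E:kernel} and Lemma~\ref{L:separation}, we get
$$
\mu\{|u_j| < \delta\} \leq 2\delta/\kappa \qtq{and} \mu\{D_{ij} < \delta\} \leq 8\delta \quad (i \neq j).
$$
The definition of $K$ and~\eqref{E:kernel} also give
\begin{equation}\label{E:domination}
d\mu \leq \kappa^{-N}\chi_E(z_0)\,\chi_E(z_N)\,dz_0\prod_{j=1}^N w_j\,dt_j\,du_j.
\end{equation}
So Lemma~\ref{L:jacobian} with $S = E$ yields $\int\Delta_k\,d\mu \leq \kappa^{-N}$, and hence
$$
\mu\{\Delta_k > 1/\delta\} \leq \delta\kappa^{-N}.
$$

Let $\Omega$ be the set of chains that lie in none of these exceptional sets, for any $i, j, k$. Taking $\delta := c\kappa^{2N}$ with $c$ small, we see from~\eqref{E:many} that $\mu(\Omega) \geq \kappa^N/2$. On $\Omega$, each $\Delta_k$ is at most $1/\delta$ and is a product of at most $N^2$ factors, each at least $\delta$. With $M := \delta^{-N^2}$, it follows that
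\begin{equation}\label{E:moderate}
|u_k| \leq M, \qquad D_{ij} \leq M, \qquad \Delta_k \geq 1/M \qquad \text{on } \Omega, \text{ for all } i,j,k.
\end{equation}

\emph{Step 3: These chains end in a paraball.} There is an index $i$ such that
$$
\Omega_i := \Omega \cap \{w_i = \max_j w_j\} \qtq{satisfies} \mu(\Omega_i) \geq \frac{\kappa^N}{2N}.
$$
Let $R := NM^{N+1}$. For $z \in \Rd$ and $w(t) > 0$, define the paraball
$$
B(z,t) := z + R\,w(t)^{N/2}L_{t,1/w(t)}\,Q.
$$
It is the image of $Q$ under an element of $\scriptG$ with Jacobian $R^d$. We claim that $z_N \in B(z_0,t_i)$ on $\Omega_i$. By the definition of $L_{\tau,\beta}$,
$$
z_N = z_0 + w_i^{N/2}L_{t_i,1/w_i}\sum_{j=1}^N u_j\Big(\frac{w_j}{w_i}\Big)^{N/2}\Gamma\big(w_i(t_j - t_i)\big).
$$
The coordinates of the $j$th summand have absolute values
$$
|u_j|\Big(\frac{w_j}{w_i}\Big)^{(N-l)/2}D_{ij}^{\,l}, \quad 0 \leq l \leq N,
$$
where $0^0 := 1$. On $\Omega_i$ these are at most $M^{N+1}$ by~\eqref{E:moderate}. So the sum lies in $RQ$, which proves the claim.

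Since $N \geq 2$, we can pick $k \neq i$. The set $S = E \cap B(z_0,t_i)$ then depends only on variables that are held fixed in Lemma~\ref{L:jacobian}. By~\eqref{E:moderate}, \eqref{E:domination} and that lemma,
$$
\frac{\kappa^N}{2NM} \leq \int_{\Omega_i}\Delta_k\,d\mu \leq \int\chi_{B(z_0,t_i)}(z_N)\,\Delta_k\,d\mu \leq \kappa^{-N}\sup_{z,t}|E \cap B(z,t)|.
$$
As $M$ and $R$ depend only on $\kappa$ and $d$, one of the paraballs $B(z,t)$ is as required.
\end{proof}

\section{Proof of Proposition~\ref{P:nonvanishing} : Nonvanishing}\label{S:nonvanishing}

\begin{proof}[Proof of Proposition~\ref{P:nonvanishing}]
Lemma~\ref{L:level} gives $\lambda\chi_E \leq f$ with $\lambda\|X\chi_E\|_\theta \geq c_\eps$. In particular, $0 < |E| < \infty$. The group $\scriptG$ contains the dilations $z \mapsto \alpha z$. Applying the corresponding symmetry to both $f$ and $\lambda\chi_E$, we may assume that $|E| = 1$. Then $\lambda \leq 1$ and $\|X\chi_E\|_\theta \leq A$, so each of $\lambda$ and $\|X\chi_E\|_\theta$ is at least $c_\eps$.

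By Lemma~\ref{L:density} and Theorem~\ref{T:paraball}, there is $\phi \in \scriptG$ with $J_\phi \leq C_\eps$ and $|E \cap \phi(Q)| \geq c_\eps$. Therefore
$$
\int_Q\phi^*f = J_\phi^{-1/p'}\int_{\phi(Q)}f \geq J_\phi^{-1/p'}\lambda\,|E \cap \phi(Q)| \geq c_\eps,
$$
as claimed.
\end{proof}

\section{Proof of Proposition~\ref{P:compact} : Dominated compactness}\label{S:compact}

\begin{proof}[Proof of Proposition~\ref{P:compact}]
The weak limit satisfies $|g| \leq F$. Replacing $g_n$ by $g_n - g$ and $F$ by $2F$, we may assume that $g = 0$. With $S_R := RQ \cap \{F \leq R\}$, we have $g_n\chi_{S_R} \rightharpoonup 0$ for each $R$, and
$$
\sup_n\|Xg_n - X(g_n\chi_{S_R})\|_\theta \leq A\|F\|_{L^p(\Rd \setminus S_R)} \to 0 \qtq{as} R \to \infty.
$$
So we may also assume that $F$ is bounded and supported in $RQ$. Since $|Xg_n| \leq XF$, dominated convergence reduces the proposition to showing that $Xg_n \to 0$ in $L^2(I \times \Rk)$ for every bounded interval $I$.

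If both $z$ and $z + v\Gamma(t)$ lie in $RQ$, then $|v| \leq 2R$. By the theorems of Fubini and Plancherel,
\begin{align*}
\int_{\Rk}|Xg_n(t,y)|^2\,dy &= \int_{-2R}^{2R}\int_{\Rd}g_n(z + v\Gamma(t))\,\overline{g_n(z)}\,dz\,dv \\
&= \int_{\Rd}|\widehat{g_n}(\xi)|^2\int_{-2R}^{2R}e^{2\pi iv\,\xi\cdot\Gamma(t)}\,dv\,d\xi.
\end{align*}
Hence
\begin{equation}\label{E:L2}
\|Xg_n\|_{L^2(I \times \Rk)}^2 \leq \int_{\Rd}|\widehat{g_n}|^2\,b, \qtq{where} b(\xi) := \int_I\min\Big(4R, \frac1{|\xi\cdot\Gamma(t)|}\Big)dt.
\end{equation}

The function $b$ is bounded and tends to $0$ at infinity. To see the latter, let $|\xi_k| \to \infty$, and pass to a subsequence along which $\xi_k/|\xi_k| \to \omega$. The polynomial $\omega\cdot\Gamma(t)$ is not identically zero. So $|\xi_k\cdot\Gamma(t)| \to \infty$ for all but finitely many $t$, and $b(\xi_k) \to 0$.

Finally, $\widehat{g_n} \to 0$ pointwise by weak convergence, and $|\widehat{g_n}| \leq \|F\|_{L^1}$. So any fixed ball $\{|\xi| \leq \Lambda\}$ contributes $o(1)$ to the integral of $|\widehat{g_n}|^2b$ in~\eqref{E:L2}. Its complement contributes at most $\|F\|_{L^2}^2\sup_{|\xi| > \Lambda}b(\xi)$. Letting $n \to \infty$ and then $\Lambda \to \infty$ finishes the proof.
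\end{proof}

\end{document}
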